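# Spacing correlations and classical resonances in weakly randomized chaotic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bohigas, Leboeuf and Sánchez proposed a heuristic formula for the autocovariances of level spacings in terms of classical zeta functions. We prove its non-universal part, in corrected form and at each individual lag, for spectra subjected to a short Dyson Brownian motion. The basic result holds for deterministic initial spectra, for every β ≥ 1 and for products of any number of spacings. It shows that the random matrix and periodic orbit contributions multiply rather than add. For quantized multibaker maps with random phases, the strength of the Brownian perturbation may vanish as a power of the dimension. The resonance formula and its diffusive limit then hold without damping. Smooth Anosov maps and the Riemann zeros are treated with a fixed damping.

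## I. INTRODUCTION

The fluctuations of a chaotic quantum spectrum follow random matrix theory over a few mean spacings. Over longer distances they carry the imprint of the short periodic orbits. Bohigas, Leboeuf and Sánchez$^{(1)}$ (BLS) examined this division for the autocovariance $C(n)$ of two spacings lying $n$ levels apart. They split it into a random matrix term and a non-universal term, and expressed the outcome through two classical zeta functions $Z$ and $F$. Each classical resonance then produces a peak in $C(n)$.

Their derivation has two heuristic steps. Spacing variances are replaced by number variances through the approximate "1/6" relation$^{(2)}$, and the latter are evaluated in the diagonal approximation$^{(3)}$. The first step is delicate. For $N$ levels the predicted effect is of order $N^{-2}$, while a single spacing fluctuates by order one, and $C(n)$ involves correlation functions of all orders.

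Later work has settled neighboring questions. Riser, Tian and Kanzieper$^{(4)}$ obtained the asymptotics of $C(n)$ and the 1/6 relation for the sine process, where the non-universal term is absent. Rodgers$^{(5)}$ established the resonances in the smoothed pair correlation of the Riemann zeros. Moy$^{(6)}$ treated smooth spectral statistics of randomly perturbed Anosov systems. Neither of these statistics depends on the ordering of the levels. Individual spacings are known to become universal under Dyson's Brownian motion$^{(7),(8)}$, but with errors far larger than $N^{-2}$. To our knowledge, the non-universal part of $C(n)$ has not been established at an individual lag in any chaotic model.

We establish it here after averaging over a weak random perturbation, a device advocated by Zirnbauer$^{(9)}$. Section II.A states the main result. Its proof, in sections II.B–D, makes no use of the 1/6 relation. We show that the Brownian motion retains only polynomials in the low traces of the evolution operator, and we compute the projection of a product of spacings on these polynomials. Section II.E converts traces into zeta functions for chaotic maps, and section II.F takes the diffusive limit. Section III is devoted to the Riemann zeros.

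## II. SPACING AUTOCOVARIANCE

### A. General considerations

Let $U$ be an $N\times N$ unitary matrix. Order its eigenphases, with $\theta_{j+N}=\theta_j+2\pi$, and put
$$s_m=\frac N{2\pi}(\theta_{m+1}-\theta_m),\qquad u_k=\sum_{j=1}^N e^{ik\theta_j}.$$
Starting from the spectrum $\theta^0$ of $U$, let the levels follow Dyson's motion
$$d\theta_j=\sigma\,dB_j+\frac1{2N}\sum_{i\ne j}\cot\frac{\theta_j-\theta_i}2\,dt,\qquad \sigma^2=\frac2{\beta N}.\tag{2.1}$$
For $\beta\ge1$ this is well posed from any initial spectrum, without collisions at positive times$^{(10)}$. It is reversible for the circular ensemble $\mu\propto\prod_{i<j}|e^{i\theta_i}-e^{i\theta_j}|^\beta$. We write $P_t=e^{t\mathcal L}$ for its semigroup and $\langle\cdot\rangle$ for the $\mu$-average.

For $\beta=2$, Eq. (2.1) describes the spectrum of $\mathsf B_tU$, where $\mathsf B_t$ is a unitary Brownian motion. The perturbation has size $N^{-1}\mathbb E\,\mathrm{Tr}|\mathsf B_t-1|^2\le t$.

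For arbitrary integers $n_1,\dots,n_q$ define
$$f=\frac1N\sum_{m=1}^N s_{m+n_1}\cdots s_{m+n_q},\qquad I=P_tf(\theta^0),\qquad I_{\rm rm}=\langle f\rangle .$$
For $q=2$ and $n=n_1-n_2$ these averages are $1+C(n)$ and $1+C_{\rm rm}(n)$. Finally, let
$$\Delta(n)=\frac2{N^2}\sum_{k\ge1}e^{-tk}\Big(|\mathrm{Tr}\,U^k|^2-\frac{2k}\beta\Big)\cos\frac{2\pi kn}N.\tag{2.2}$$

**Theorem 1.** *Fix $\beta\ge1$ and $q\ge2$. There are constants $A$ and $C_0$, depending only on $\beta$ and $q$, with the following property. Let $\Lambda\ge\max(2,\log N,t)$ and suppose that*
$$|\mathrm{Tr}\,U^k|\,e^{-tk/2}\le\Lambda e^{-k/\Lambda}\qquad\text{for all }k\ge1.\tag{2.3}$$
*Then, for all $n_1,\dots,n_q$,*
$$\Big|\,I-I_{\rm rm}\Big[1+\sum_{a<b}\Delta(n_a-n_b)\Big]\Big|\le C_0\Lambda^AN^{-3}.\tag{2.4}$$

Write $O^*(X)$ for a quantity bounded by a constant times a fixed power of $\Lambda$ times $X$. The case $q=2$ reads
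$$C(n)=C_{\rm rm}(n)+\Delta(n)+C_{\rm rm}(n)\Delta(n)+O^*(N^{-3}).\tag{2.5}$$
The first two terms correspond to the BLS decomposition. The third is absent there, although at fixed $n$ it has the same order in $N$ as the second. It appears because a slow modulation of the density dilates the random matrix fluctuations along with the mean spacing. At short distances it is akin to the finite-size corrections found heuristically in Ref. (11).

For $\beta=2$ we therefore define the non-universal part by
$$1+C(n)=\big(1+C_{\rm rm}(n)\big)\big(1+C_{\rm nu}(n)\big).$$
In this case the unfolded two-point function of $\mu$ is at most one, so on average at most a quarter of the spacings are below $1/4$. Hence $1+C_{\rm rm}(n)\ge1/32$, and
$$C_{\rm nu}(n)=\Delta(n)+O^*(N^{-3}).\tag{2.6}$$

We now fix conventions for the proof. The positive constants $c_0,C_0$ may change from line to line. Since $0\le f\le N^q$, we may assume, by enlarging $A$ and $C_0$, that $N$ is large and $\Lambda\le N^{1/200}$. Since $\limsup_k|\mathrm{Tr}\,U^k|=N$, condition (2.3) forces $t\ge2/\Lambda$. Set
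$$M=\lceil\Lambda^{13}\rceil,\qquad R=M^4,\qquad \tau=1/\Lambda,$$
so that $M^{12}=o(N)$.

Let $D\ge1$ be the discrepancy of a spectrum, the supremum over arcs $J$ of $\big|\#J-N|J|/2\pi\big|$. Then
$$s_m\le D,\qquad |u_k|\le2\pi|k|D\quad(k\neq0),\qquad \Big|\frac N{2\pi}(\theta_i-\theta_j)-(i-j)\Big|\le D.\tag{2.7}$$
Lambert$^{(12)}$ proved that for large $N$, with levels ordered in $(0,2\pi)$,
$$\mu\Big(\max_j|N\theta_j/2\pi-j|>x\Big)\le3Ne^{-\beta x^2/\log N}.$$
Consequently
$$\langle D^r\rangle^{1/r}\le C_0(r+\log N),\qquad r\ge1.\tag{2.8}$$

### B. Evolution of the traces

Symmetrizing in $i$ and $j$ gives, for $k>0$,
$$\sum_{i\ne j}e^{ik\theta_j}\cot\frac{\theta_j-\theta_i}2=i\Big[(N-k)u_k+\sum_{0<l<k}u_lu_{k-l}\Big].\tag{2.9}$$
With $b=1/\beta-1/2$ and $u_0=N$, it follows that
$$\mathcal Lu_k=-\frac k2u_k-\frac k{2N}\sum_{0<l<k}u_lu_{k-l}-\frac{bk^2}Nu_k,\qquad \nabla u_j\cdot\nabla u_k=-jk\,u_{j+k}.\tag{2.10}$$
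Negative indices follow by conjugation. These identities are well known$^{(13)}$.

Introduce formal variables $w_k$, $k\ne0$. Give the monomial $w_{k_1}\cdots w_{k_r}$ the *weight* $\sum|k_i|$ and the norm $R^r$. For a polynomial or power series, $\|Q\|$ is the sum of the norms of its terms. This norm is submultiplicative. Let $\mathcal P_m$ be the space of functions $Q(u)$ with $Q$ of weight at most $m$.

By (2.10), $\mathcal L$ acts on formal polynomials as $-W/2+\mathcal L'$, where $W$ multiplies each monomial by its weight. The operator $\mathcal L'$ splits a factor, rescales a factor, or merges two factors. It never increases the weight. On weights at most $2M$,
$$\|\mathcal L'\|\le4M^2(R/N+R^{-2})\le1/M .$$

Write $e^{s\mathcal L}Q=e^{-sW/2}Q_s$. Then $\dot Q_s=e^{sW/2}\mathcal L'e^{-sW/2}Q_s$, and this conjugation does not increase the norm of $\mathcal L'$. Thus $\|Q_s\|\le2\|Q\|$ for $s\le t$. The operator $e^{-sW/2}$ replaces $w_k$ by $e^{-s|k|/2}w_k$. For $Q$ of weight at most $m\le2M$, condition (2.3) therefore gives
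$$|P_s[Q(u)](\theta^0)|\le2e^{(t-s)m/2}\|Q\|,\qquad 0\le s\le t.\tag{2.11}$$

Let $Y_k=w_kw_{-k}-2k/\beta$ for $1\le k\le M/2$. Then $\mathcal LY_k=-kY_k+\varrho_k$, where $\varrho_k$ has weight $2k$, degree at most three, and norm $O^*(N^{-1})$. Duhamel's formula and (2.11) give the first of the relations
$$P_t[Y_k(u)](\theta^0)=e^{-tk}\Big(|\mathrm{Tr}\,U^k|^2-\frac{2k}\beta\Big)+O^*(N^{-1}),\qquad \langle Y_k(u)\rangle=O^*(N^{-1}).\tag{2.12}$$
The second follows from $\langle\mathcal LY_k\rangle=0$, (2.7) and (2.8).

### C. Relaxation of the short scales

We next show that functions orthogonal to $\mathcal P_M$ do not contribute. The first step is a rigidity estimate, obtained by the method of characteristics$^{(14)}$.

**Lemma 1.** *At time $t_1=t-\tau$ one has $D\le C_0\Lambda^5$, outside an event of probability $e^{-c_0\Lambda^2}$.*

*Proof.* For $\zeta=x+i\eta$ with $\eta>0$, let $h(\zeta)=e^{i\zeta}/(1-e^{i\zeta})$ and
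$$g_s(\zeta)=\sum_jh(\zeta+\theta_j(s))=\sum_{k\ge1}u_ke^{ik\zeta}.$$
By (2.10),
$$dg=\Big(\frac i2g'+\frac iNgg'+\frac bNg''\Big)ds+\sigma\sum_jh'(\zeta+\theta_j)\,dB_j .$$
One has $|h'|=(1+2\,\mathrm{Re}\,h)/(2\sinh\eta)\le\eta^{-2}$ and $|h''|\le\coth(\eta/2)|h'|$. Hence
$$|g'|\le\frac{N+2|g|}{2\eta},\qquad |g''|\le\frac{N+2|g|}{\eta^2},\qquad \sum_j|h'(\zeta+\theta_j)|^2\le\frac{N+2|g|}{2\eta^3}.$$

Fix $\zeta$ with $\eta_*\le\eta\le1$, where $\eta_*=\Lambda^4/N$. Put $\eta_s=\eta+(t_1-s)/2$ and $y_s=g_s(x+i\eta_s)$. This motion cancels the term $ig'/2$, and (2.3) gives $|y_0|\le2\Lambda^2$. Stop the process when $\eta_s|y_s|$ reaches $\Lambda^4$.

Until then $|y_s|\le N$, so the martingale part of $y_s$ has quadratic variation at most $3/\eta_s^2$. Apply the exponential martingale inequality on each dyadic range of $\eta_s$. Outside an event of probability $e^{-c_0\Lambda^2}$, the martingale is bounded by $\Lambda/\eta_s$ throughout. Then
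$$|y_s|\le \alpha_s+\int_0^s\kappa_r|y_r|\,dr,\qquad \alpha_s=2\Lambda^2+\frac{\Lambda+3}{\eta_s},\qquad \kappa_s=\frac1{2\eta_s}+\frac{\eta_*}{\eta_s^2}.$$
Here $\kappa_r\le3/(2\eta_r)$ and $\exp\int_r^s\kappa\le e^2\eta_r/\eta_s$. Gronwall's inequality yields
$$\eta_s|y_s|\le\eta_s\alpha_s+\tfrac32e^2\int_0^s\alpha_r\,dr\le C_0\Lambda^3 .$$
The process is therefore never stopped. A union bound over a grid of polynomial size gives $|g_{t_1}(\zeta)|\le2\Lambda^4/\eta$ on the whole strip $\eta_*\le\eta\le1$. For $\eta\geq1$, the Schwarz lemma then gives $|g_{t_1}|\le2\Lambda^4e^{1-\eta}$.

Consider $\psi(x,\eta)=\int_\eta^\infty\mathrm{Im}\,g_{t_1}(x+i\eta')\,d\eta'$. We have just shown that $|\psi(x,\eta_*)|\le C_0\Lambda^5$. The boundary function $\psi(x,0)$ has slope $-N/2$ and jumps upward by $\pi$ at each $-\theta_j$. Thus $D\le2\Psi/\pi$, where $\Psi=\sup_x|\psi(x,0)|$.

The slope bound provides an interval of length $6\eta_*$ on which one of $\pm\psi(x,0)$ is at least $\Psi-3N\eta_*$. The Poisson kernel of width $\eta_*$ centered on that interval gives it mass greater than $3/4$. Hence $\Psi/2-3N\eta_*\le\sup_x|\psi(x,\eta_*)|$, which proves the lemma. ∎

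**Lemma 2.** *Let $G$ be a real, continuous, rotation-invariant function of the spectrum, orthogonal to $\mathcal P_M$ in $L^2(\mu)$. Then*
$$|P_tG(\theta^0)|\le e^{-c_0\Lambda^2}\Big(\langle G^2\rangle^{1/2}+\big(P_t[G^2](\theta^0)\big)^{1/2}\Big).$$

*Proof.* The space $\mathcal P_m$ is spanned by the symmetrized monomials $\prod_je^{i\lambda_j\theta_j}$ with $|\lambda|=\sum|\lambda_j|\le m$. On these monomials $-\mathcal L$ is triangular in the dominance order$^{(15)}$, with diagonal entries
$$E_\lambda=\frac1{\beta N}\sum_j\lambda_j^2+\frac1{2N}\sum_{i<j}|\lambda_i-\lambda_j| .$$
Rotation invariance means $\sum\lambda_j=0$. In that case $\sum_j|\lambda_i-\lambda_j|\ge N|\lambda_i|$, so $E_\lambda\ge|\lambda|/4$. The spaces $\mathcal P_m$ are invariant under the self-adjoint semigroup, and their union is dense. Therefore
$$\langle(P_sG)^2\rangle\le e^{-sM/2}\langle G^2\rangle.\tag{2.13}$$

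To obtain a pointwise bound we use Wang's Harnack inequality$^{(16)}$,
$$(P_rH(x))^2\le P_r[H^2](y)\,\exp\frac{|x-y|^2}{\sigma^2r}.\tag{2.14}$$
We recall why it holds here. The drift in (2.1) is minus the gradient of a convex function on the convex set of ordered spectra. The distance between two solutions with the same noise thus cannot increase, which gives $|\nabla P_sH|\le P_s|\nabla H|$.

For a real trace polynomial $H$, put $H_s=P_{r-s}H$ and $\phi(s)=P_s[H_s^2](x+s(y-x)/r)$. Then
$$\phi'\ge P_s\Big[\sigma^2|\nabla H_s|^2-\frac{2|x-y|}r|H_s||\nabla H_s|\Big]\ge-\frac{|x-y|^2}{\sigma^2r^2}\,\phi .$$
Integration gives (2.14), and uniform approximation extends it to continuous $H$.

By (2.7), two spectra with $D\le C_0\Lambda^5$ satisfy $N|x-y|^2\le C_0\Lambda^{10}$ after a rotation. By (2.8), such spectra have $\mu$-measure at least $1/2$. Apply (2.14) with $r=\tau/2$ and $H=P_{\tau/2}G$, and integrate over these $y$. Using (2.13), we obtain
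$$(P_\tau G(x))^2\le2\exp\Big(C_0\Lambda^{11}-\frac M{4\Lambda}\Big)\langle G^2\rangle\qquad\text{if }D(x)\le C_0\Lambda^5 .$$
Take $x=\theta(t_1)$. The exceptional event of Lemma 1 is handled by the Cauchy–Schwarz inequality. ∎

### D. Projection of the spacings on the traces

The projection of $f$ on $\mathcal P_M$ will be recovered from the response of $\langle f\rangle$ to smooth deformations of the circle. Such changes of variables go back to Johansson$^{(17)}$; here they are needed to all orders. Define
$$v(\theta)=\sum_{0<|k|\le M}\frac{w_ke^{-ik\theta}}{ikN},\qquad X=\sum_jv(\theta_j)\partial_j=\sum_kw_kX_k .$$
Let $G$ be a function of the spectrum that is smooth on the closed set of ordered configurations. We denote by $\mathcal TG$ the formal series $\langle e^XG\rangle$ in the $w_k$, truncated at weight $M$. Since $X$ is a derivation, $e^X$ is multiplicative.

**Lemma 3.** *The orthogonal projection of $G$ on $\mathcal P_M$ equals $Q(u)$, where $Q$ has weight at most $M$ and $\|Q\|\le2\|\mathcal TG\|$.*

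*Proof.* We have $X_ku_j=ju_{j-k}/(kN)$. By (2.9), the divergence of $X_k$ with respect to $\mu$ belongs to $\mathcal P_{|k|}$. Integration by parts produces no boundary terms, since $\mu$ vanishes at collisions. Thus the transpose of $X_k$ maps $\mathcal P_m$ into $\mathcal P_{m+|k|}$.

Each coefficient of $\mathcal TG$ is consequently the scalar product of $G$ with an element of $\mathcal P_M$. If $Q(u)$ is the projection of $G$, then $\mathcal TG=\mathcal T[Q(u)]$. It remains to show that $Q\mapsto\mathcal T[Q(u)]$ is within $1/2$ of the identity in operator norm.

Put $\epsilon=2M^2R/N$. For $|j|\le M$, the $a$-th application of $v\partial$ to $e^{ij\theta}$ acts on frequencies at most $aM$. It multiplies the sum of the norms of the Fourier coefficients by at most $a\epsilon$. Hence $\|(v\partial)^re^{ij\theta}\|\le r!\,\epsilon^r$. Treating the first order separately with (2.7), we get
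$$e^Xu_j=w_j+u_j+r_j,\qquad \|r_j\|\le4\pi\epsilon MD+2N\epsilon^2\le C_0M^{12}D/N.\tag{2.15}$$
In particular $\|u_j+r_j\|\le8MD$.

A monomial of weight at most $M$ has $r\le M$ factors. By Hölder's inequality and (2.8),
$$\|\mathcal T[u_{k_1}\cdots u_{k_r}]-w_{k_1}\cdots w_{k_r}\|\le(R+C_0M^2)^r-R^r\le R^r/2 .$$
This is the required operator bound. ∎

We now compute $\mathcal Tf$. Let $\Phi=e^{v\partial}\theta$. Then
$$\Phi'=1+v'+\tfrac12(vv')'+\cdots,$$
and the term of degree $r$ again has norm at most $\epsilon^r$. Moreover, $e^Xs_m$ equals $s_m$ times the mean of $\Phi'$ over the $m$-th gap. Thus
$$e^Xf=\frac1N\sum_m\Big(\prod_as_{m+n_a}\Big)\,\mathbb E_x\prod_a\Phi'(x_a),$$
where the $x_a$ are independent and uniform in the gaps $m+n_a$.

The measure $\mu$ and the spacings are rotation invariant, so we may average over a common rotation of the $x_a$. This eliminates $v'$ and $(vv')'$. It replaces $v'(x_a)v'(x_b)$ by
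$$\frac2{N^2}\sum_{k=1}^Mw_kw_{-k}\cos k(x_a-x_b).$$
The terms of degree three or more have total norm $O(\epsilon^3)$. By (2.7), $x_a-x_b=2\pi(n_a-n_b)/N+O(D/N)$, and the product of spacings is at most $D^q$. Using (2.8), we find in norm
$$\mathcal Tf=I_{\rm rm}+\sum_{k\le M/2}h_kw_kw_{-k}+O^*(N^{-3}),\qquad h_k=\frac{2I_{\rm rm}}{N^2}\sum_{a<b}\cos\frac{2\pi k(n_a-n_b)}N .$$

On the other hand, (2.12), (2.15) and $\langle u_k\rangle=0$ give $\mathcal T[Y_k(u)]=w_kw_{-k}+O^*(N^{-1})$. Let
$$Q_0=I_{\rm rm}+\sum_{k\le M/2}h_kY_k .$$
Since $h_k=O^*(N^{-2})$, we have $\|\mathcal T[f-Q_0(u)]\|=O^*(N^{-3})$. Lemma 3 then yields
$$f=Q_0(u)+Q_1(u)+G,\qquad \|Q_1\|=O^*(N^{-3}),\qquad G\perp\mathcal P_M,\tag{2.16}$$
with $G$ real and rotation invariant.

Apply $P_t$ at $\theta^0$ to the three terms.

- By (2.12), the first gives $I_{\rm rm}[1+\sum_{a<b}\Delta(n_a-n_b)]+O^*(N^{-3})$. The terms $k>M/2$ of (2.2) are negligible, by (2.3) and $t\ge2/\Lambda$.
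- By (2.11), the second gives $O^*(N^{-3})$.
- For the third, $\langle G^2\rangle\le N^{2q}$. Applying (2.11) to $(Q_0+Q_1)^2$ shows that $P_t[G^2](\theta^0)=O^*(N^{2q})$. By Lemma 2, its contribution is smaller than any power of $1/N$.

This proves Theorem 1. ∎

### E. Chaotic systems

From now on $\beta=2$. Consider a map with primitive periodic orbits $p$ of period $T_p$. Let $\omega_{p,r}$ be the squared amplitude of the $r$-th repetition in the trace formula. In discrete time, the two functions of BLS are
$$Z(z)=\exp\Big(-\sum_{p,r}\frac{\omega_{p,r}z^{rT_p}}r\Big),\qquad F(z)=\exp\Big(-\sum_{p,r}\frac{(r-1)\,\omega_{p,r}z^{rT_p}}{r^2}\Big).$$
The diagonal part of $|\mathrm{Tr}\,U^k|^2$ is $K_k=\sum_{rT_p=k}T_p^2\,\omega_{p,r}$, and
$$\mathcal G(z):=\sum_{k\ge1}(K_k-k)z^k=-(z\partial_z)^2\log\frac{Z(z)}{(1-z)F(z)}.\tag{2.17}$$
For a given system it remains to verify (2.3) and to justify the diagonal approximation. We first do this for multibaker maps.

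Take a directed multigraph with $V$ vertices, each having $d\ge2$ incoming and $d$ outgoing edges. The multibaker map acts on $V$ squares, and each edge carries a vertical strip of one square onto a horizontal strip of the next. Its Perron–Frobenius matrix $\mathsf P$ is the adjacency matrix divided by $d$.

We use the line graph quantization$^{(18)}$. Basis states are paths of $\ell$ edges, so $N=Vd^\ell$. At each vertex label the incoming edges by $a(e)\in\mathbb Z_d$ and the outgoing ones by $b(e)\in\mathbb Z_d$. Set
$$U|e_1\cdots e_\ell\rangle=\frac{e^{i\varphi(e_1\cdots e_\ell)}}{\sqrt d}\sum_{e\text{ following }e_\ell}e^{2\pi i\,a(e_1)b(e)/d}\,|e_2\cdots e_\ell\,e\rangle,$$
with independent uniform phases $\varphi$.

The trace of $U^k$ is a sum over $k$-periodic paths, with terms of modulus $d^{-k/2}$. Thus $\omega_{p,r}=d^{-rT_p}$ and $Z(z)=\det(1-z\mathsf P)$. Two paths interfere only if they contain the same blocks of length $\ell$. Such clusters were studied in Ref. (19). We need the following estimate.

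**Lemma 4.** *Let $h,k\ge1$ be integers, and suppose that $\vartheta=(hk)^3d^{-(\ell-1)/4}\le1/2$. Then $\mathbb E|\mathrm{Tr}\,U^k|^{2h}\le4(Vhk)^h$. For $h=1$ one also has $\big|\mathbb E|\mathrm{Tr}\,U^k|^2-K_k\big|\le4Vk\vartheta$.*

*Proof.* The moment is a sum over pairs $(x,y)$ of $h$-tuples of $k$-periodic paths having the same multiset of $\ell$-blocks. Each term has modulus $d^{-hk}$. There are at most $V^hd^{hk}$ tuples $x$, since a path is determined by its initial vertex and its labels $b$. If $k\le\ell$, one block determines a whole component of $y$, and both assertions follow.

Let $k>\ell$. Call one of the $hk$ positions *repeated* if the $(\ell-1)$-block starting there also starts at another position. In each component, mark the first repeated position in $[0,k)$, then the first one at least $\ell$ further on, and so forth. Let $m(x)$ be the total number of marks.

Given $x$, at most $(hk)^{h+m}$ partners have $m(y)\le m$. To see this, read each component of $y$ from the left. Its first block has at most $hk$ possible values. At an unrepeated position the next edge is forced by $x$. At a mark, choose the next $\ell$ edges among the $hk$ blocks of $x$, and advance by $\ell$.

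Next we count the $x$ with $m(x)=m$. There are at most $(hk)^{2m}$ choices for the marks and a second occurrence of each marked block. Within a component the marked blocks are disjoint, except that the last may wrap around. They therefore cover at least $m(\ell-1)/2$ positions. Each covered position has the same label as a specified different position, so at least $m(\ell-1)/4$ labels are determined by the others. The count is thus at most $(hk)^{2m}V^hd^{hk-m(\ell-1)/4}$.

By the symmetry between $x$ and $y$, the pairs with $\max(m(x),m(y))=m$ contribute at most $2(Vhk)^h\vartheta^m$. Summation gives the first assertion. For $h=1$, the pairs in which $y$ is a shift of $x$ contribute exactly $K_k$, and all other pairs have $m\ge1$. ∎

Fix $d$ and a small $\delta>0$. Suppose that $V\le N^\delta$ and $N^{-\delta}\le t\le1$, and take $\Lambda=N^{3\delta}$. For $k>N^{2\delta}$, condition (2.3) follows from $|\mathrm{Tr}\,U^k|\le N$. For the remaining $k$, Lemma 4 with a large fixed $h$ shows that it fails with probability $O(N^{-10})$. That event is negligible, since $C_{\rm nu}$ and $\Delta$ are $O(N^2)$.

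We may therefore average (2.6) over the phases. By Lemma 4, replacing $\mathbb E|\mathrm{Tr}\,U^k|^2$ by $K_k$ costs $O(N^{-9/4+12\delta})$. This proves the following.

**Theorem 2.** *There is $\delta>0$ such that, for fixed $d$, $V\le N^\delta$ and $N^{-\delta}\le t\le1$, the phase-averaged multibaker spectrum satisfies, uniformly in $n$,*
$$C_{\rm nu}(n)=-\frac2{N^2}\,\mathrm{Re}\,(z\partial_z)^2\log\frac{Z(z)}{(1-z)F(z)}\bigg|_{z=e^{-t+2\pi in/N}}+O(N^{-11/5}).\tag{2.18}$$

This is the BLS formula with the ergodic zero $z=1$ removed, since that zero belongs to the random matrix part. The higher derivatives in their expression are smaller than the error term.

The resonances can be displayed exactly. Let $a_m$ be the product of $1-\mathsf p$ over the primes $\mathsf p$ dividing $m$. Checking on prime powers gives $\sum_{m|r}a_m/m=1/r$. Hence
$$\frac{Z(z)}{F(z)}=\prod_{m\ge1}\det\big(1-d^{1-m}z^m\mathsf P\big)^{a_m/m^2},\qquad \mathcal G(z)={\sum_{m,\lambda}}'\,\frac{a_m\lambda\,d^{1-m}z^m}{(1-\lambda\,d^{1-m}z^m)^2}.\tag{2.19}$$
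Here $\lambda$ runs over the eigenvalues of $\mathsf P$, and the prime omits one term with $m=1$, $\lambda=1$. The same inversion is known for the Riemann zeta function$^{(5)}$. The approximate form of $F$ used by BLS amounts to replacing $a_m$ by $1-m$ for $m\ge2$, which is exact for prime $m$.

For a fixed mixing graph, $\mathcal G$ is analytic in a neighborhood of the closed unit disc. Taking $t=N^{-\delta}$ then removes the damping:
$$N^2C_{\rm nu}(n)=2\,\mathrm{Re}\,\mathcal G(e^{2\pi in/N})+O(N^{-\delta}).\tag{2.20}$$

Smooth maps can be treated at fixed $t$, without random phases. Let $\mathsf M$ be a small Hamiltonian perturbation of a cat map, quantized for even $N$ as in Ref. (20). Faure's trace formula (Theorem 12 there) gives, for every fixed $c$ and uniformly for $k\le c\log N$,
$$\mathrm{Tr}\,U^k=\sum_{rT_p=k}T_p\,\omega_{p,r}^{1/2}\,e^{2\pi iNrS_p}\,(1+o(1))+o(1),\qquad \omega_{p,r}=|\det(\mathsf M_p^r-1)|^{-1}.$$
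Here $S_p$ is the action and $\mathsf M_p$ the monodromy matrix. Choose $\kappa>0$ such that $\sum_{rT_p=k}T_p\omega_{p,r}^{1/2}=O(e^{\kappa k})$. Then $\mathrm{Tr}\,U^k=O(e^{\kappa k})$ for all $k$, this being trivial when $k>\kappa^{-1}\log N$. For fixed $t>2\kappa$, condition (2.3) therefore holds with $\Lambda=\log N$.

Assume that distinct orbits of the same total period have distinct actions $rS_p$ modulo $1/2$. Averaging over even $N$ then removes the off-diagonal terms. Take $n=\lfloor\omega N/2\pi\rfloor$ with $\omega$ fixed. By (2.6) and dominated convergence, the Cesàro mean of $N^2C_{\rm nu}(n)$ tends to $2\,\mathrm{Re}\,\mathcal G(e^{-t+i\omega})$.

### F. Diffusive systems

Choose as graph the lattice $(\mathbb Z/L\mathbb Z)^\nu$, $\nu\le3$, with a loop at each site, so that $d=2\nu+1$. The eigenvalues of $\mathsf P$ are
$$\lambda(y)=\frac1d\Big(1+2\sum_i\cos y_i\Big)=1-\mathcal D|y|^2+O(|y|^4),\qquad y\in\frac{2\pi}L\mathbb Z^\nu \bmod 2\pi,$$
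with diffusion constant $\mathcal D=1/d$.

In (2.20) let $N\to\infty$ with $2\pi n/N\to\omega\in(0,\pi)$, and then let $L\to\infty$. The sum (2.19), divided by $L^\nu$, becomes an integral over $y\in[-\pi,\pi]^\nu$. The terms $m\ge2$ stay bounded as $\omega\to0$.

In the term $m=1$, rescale $y$ by $\sqrt\omega$. The bound $|1-\lambda e^{i\omega}|\ge c_0(|y|^2+\omega)$ justifies dominated convergence, and
$$\int_{\mathbb R^\nu}\frac{d^\nu y}{(2\pi)^\nu(\mathcal D|y|^2-i)^2}=\frac{\Gamma(2-\nu/2)\,(-i)^{\nu/2-2}}{(4\pi\mathcal D)^{\nu/2}} .$$
Therefore
$$\lim_{\omega\to0}\lim_{L\to\infty}\lim_{N\to\infty}\omega^{2-\nu/2}L^{-\nu}N^2C_{\rm nu}(n)=-\frac{2\,\Gamma(2-\nu/2)\cos(\pi\nu/4)}{(4\pi\mathcal D)^{\nu/2}}.\tag{2.21}$$

Introduce the Thouless time $\tau_c=L^2/(\mathcal DN)$. The leading term of $C_{\rm nu}(n)$ is then $(\tau_c/4\pi)^{\nu/2}n^{\nu/2-2}$, multiplied by $-1/(4\pi)$, $0$ and $1$ for $\nu=1,2,3$. These are exactly the coefficients that BLS inferred from the Altshuler–Shklovskii form factor$^{(21)}$.

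## III. APPLICATION TO THE RIEMANN ZEROS

In this section we assume the Riemann hypothesis. Fix $a,\xi>0$. Put $L=\log T$ and $H=L^\delta$, with $\delta>0$ small. Choose $x$ uniformly in $[T,2T]$, and wrap the $N$ ordinates $\gamma\in(x,x+H]$ on the circle by $\theta=2\pi(\gamma-x)/H$. We run (2.1) for the time $t=4\pi a/H$ and consider the single lag $n=\lfloor\xi L/2\pi\rfloor$.

Let $S$ be the fluctuating part of the counting function of the zeros, and let $\chi(y)=a/[\pi(a^2+y^2)]$. We use three classical facts$^{(22)}$.

1. The $2r$-th moment of $S$ on $[T,2T]$ is $O_r((\log L)^r)$.
2. As $x\to\infty$, $(\chi'*S)(x)=\pi^{-1}\,\mathrm{Re}\,(\zeta'/\zeta)(\tfrac12+a+ix)+o(1)$.
3. On this line $\zeta'/\zeta$ is the mean-square limit of its Dirichlet series.

The fluctuating part of the counting function of the wrapped spectrum is an $H$-periodic function. With a suitable additive constant it is
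$$\tilde S(y)=S(x+y)-\frac yH\,[S(x+H)-S(x)]+O(H^2/T),\qquad 0\le y\le H .$$

By the first fact, $|S(x)|$, $|S(x+H)|$ and the mean of $|S|$ over the window are all at most $H$, outside a set of probability smaller than any power of $1/L$. This set is negligible, because $S=O(L)$ and all quantities involved are polynomially bounded in $L$.

Off this set, $N=HL/2\pi+O(H)$ and the initial traces satisfy $|u_k|\le C_0kH$. Hence (2.3) holds with $\Lambda=H^3$, and the error in (2.6) is $o(L^{-2})$ for small $\delta$. With the same accuracy we may replace $N$ by $HL/2\pi$ and $n/N$ by $\xi/H$ in (2.2).

Put $\rho=\chi'*\tilde S$. Parseval's identity gives
$$\frac2{H^2}\sum_{k\ge1}e^{-tk}|u_k|^2\cos\frac{2\pi k\xi}H=\frac1H\int_0^H\rho(y)\rho(y+\xi)\,dy.\tag{3.1}$$
Suppose $y\in[0,H]$ lies at distance $l$ from the ends of the window. Since $\chi'$ is odd and decays cubically, the root mean square over $x$ of $\rho(y)-(\chi'*S)(x+y)$ is
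$$O\Big(\sqrt{\log L}\,\big[(1+l)^{-2}+H^{-1}\big]\Big).$$
Its square, averaged over $y$, is $O(H^{-1}\log L)=o(1)$. The range $y>H-\xi$ is negligible for the same reason. By the second and third facts, the mean of (3.1) therefore tends to
$$\frac1{2\pi^2}\sum_{p,r}\frac{\log^2p}{p^{r(1+2a)}}\cos(\xi r\log p),$$
where $p$ now runs over the primes. Finally,
$$\sum_kk\,e^{-tk-2\pi ik\xi/H}\sim\frac{(H/2\pi)^2}{(2a+i\xi)^2}.$$
Combining these evaluations proves the following.

**Theorem 3.** *Assume the Riemann hypothesis and let $s=2a+i\xi$. For the perturbed zeros just defined,*
$$\lim_{T\to\infty}L^2\,\mathbb E_x\,C_{\rm nu}(n)=2\,\mathrm{Re}\Big[\sum_{p,r}\frac{\log^2p}{p^{r(1+s)}}-\frac1{s^2}\Big]=2\,\mathrm{Re}\Big[\sum_{m\ge1}a_m\Big(\frac{\zeta'}\zeta\Big)'(m+ms)-\frac1{s^2}\Big].\tag{3.2}$$

The second form follows from the inversion used in (2.19). A zero $\frac12+i\gamma$ gives a resonance at $\xi=\gamma$ and sub-resonances at $\xi=\gamma/m$. The perturbation only adds $2a$ to their half-widths. Since $\zeta$ has no zeros with real part one, the right side is continuous as $a\to0$. Its limit is the non-universal part of the BLS prediction for the Riemann zeros.

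## IV. SUMMARY AND CONCLUSIONS

After a short Dyson Brownian motion, every averaged product of spacings equals its random matrix value times an explicit factor built from the traces of the initial evolution operator. Equation (2.4) gives this factor uniformly in the lags, for every $\beta\ge1$. The error is $N^{-3}$ up to powers of $\Lambda$. This replaces the 1/6 step of BLS by a proof, and it supplies the cross term in (2.5) that their additive formula omits.

For multibaker maps the diagonal approximation was proved as well. The resonance formula (2.20) and the diffusive law (2.21) hold with a Brownian perturbation whose strength tends to zero as a power of $N$. For smooth Anosov maps our argument needs $t>2\kappa$ and nondegenerate actions. For the Riemann zeros it needs the Riemann hypothesis and an arbitrarily small fixed damping.

Two limitations should be kept in mind. The universal factor is the exact finite-$N$ circular ensemble value, and we prove nothing new about its asymptotics. The Brownian perturbation is also essential to the proof, so the case $t=0$, including the unperturbed Riemann zeros, is not settled here.
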